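# Energy Soundness of Circuit-to-Hamiltonian Mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the soundness conjecture of Anshu, Breuckmann and Nguyen (STOC 2024), the step that was to turn adversarial quantum fault tolerance into quantum PCPs.

The conjecture concerns a local Hamiltonian built from a depth-$D$ circuit by gate teleportation. It asserts that every state of energy density $1/\mathrm{poly}(D)$ describes a run of the circuit with few adversarial faults. This was known only at energy density $e^{-O(D\log D)}$. We prove the following.

- There are circuits of Hadamard and CNOT gates on $n$ qubits whose Hamiltonian has a state of energy density $e^{-\Omega(D\log D)}$ that is orthogonal to every run with up to $n/(8\log D)$ adversarial faults. The known bound is therefore optimal up to the constant in the exponent.
- On circuits that prepare an encoded $|+\rangle$ state fault-tolerantly, no other local Hamiltonian is sound either, whatever the fault budget.

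We also show that the composition lemma in Dinur's proof of the PCP theorem has no direct quantum analogue: alphabet reduction with a local decoder must lose a factor $\Omega(\log^2 M)$ on qudits of dimension $M$.

## 1 Introduction

The quantum PCP conjecture [AALV09, AAV13] states that approximating the ground energy density of a local Hamiltonian to constant error is QMA-hard. It is open even for inverse-polylogarithmic error.

Anshu, Breuckmann and Nguyen [ABN24] proposed to prove the latter version in two steps. First, make a shallow QMA verifier tolerate adversarial faults. Second, map it to a Hamiltonian whose low-energy states all describe runs with few faults. They constructed a candidate mapping and proved it sound at energy density exponentially small in the depth. They left inverse-polynomial energy density as their main open question.

The rest of this program has advanced quickly. Its classical version yields PCPs with polylogarithmic query complexity [ABG+26]. Quantum circuits can now tolerate an almost linear number of adversarial faults per step [BGV26], and even a constant fraction [FT26]. The same mapping underlies the gap amplification of Bafna, Nguyen and Zhang [BNZ26].

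We answer the question of [ABN24] in the negative, and determine the energy density at which their mapping stops being sound.

### 1.1 Our formulation

Hamiltonians are normalized as averages of their terms, so "energy" always means energy density.

**Definition 1.1** (Parent Hamiltonian; informal version of Definition 5.1). Let $W$ be a circuit of depth $D$ on $n$ qubits, and let $\delta>0$. The *parent Hamiltonian* of [ABN24] is a local Hamiltonian whose ground state is a run of $W$ with independent Pauli noise of rate about $\delta^2$. The state contains the output and a coherent record of the noise.

**Definition 1.2** (Soundness; informal version of Definition 5.3). A state is *$s$-noisy* if it is a superposition of runs of $W$, each with at most $s$ adversarial faults. A Hamiltonian is *sound at energy $\varepsilon$ with budget $s$* if every state of energy at most $\varepsilon$ is close to an $s$-noisy state.

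In [ABN24], $\delta=1/\mathrm{poly}(D)$ and the adversary corrupts an $O(\delta^2)$ fraction of each layer, so $s=O(\delta^2Dn)$. Soundness is proved at energy $e^{-CD\log D}$ for a constant $C$, and conjectured at energy $1/\mathrm{poly}(D)$.

**Remark 1.3.** Superpositions of runs with $n$ faults can produce any output. The notion therefore has content only for $s<n$.

### 1.2 Main results

**Theorem 1.4** (Informal version of Theorem 6.1). *For infinitely many $D$ there is a circuit of depth $D$ on $n=2^{\Theta(D)}$ qubits with the following property. For every sufficiently small $\delta$, its parent Hamiltonian has a state of energy $\delta^{\Omega(D)}$ that is orthogonal to all $n/(8\log D)$-noisy states.*

**Remark 1.5.** For $\delta\le D^{-0.51}$, inverse-polynomial soundness fails for every budget $o(n)$, even for one-dimensional circuits (Corollary 6.10).

One might try to repair the conjecture by changing the Hamiltonian, or by restricting it to fault-tolerant circuits. Neither helps.

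**Theorem 1.6** (Informal version of Theorem 7.2). *Suppose that, despite $s$ faults, a circuit prepares the state $|+\rangle$ in a CSS code of distance $d$. Then every $k$-local Hamiltonian has a state within $O(k^2/d^2)$ of its ground energy whose output is far from every output with $s$ faults.*

The other current route to quantum PCPs follows Dinur [Din07] and alternates gap amplification with alphabet reduction. Quantizing the second step is left open in [BNZ26]. Classically it loses a constant factor independent of the alphabet, and its soundness is proved by decoding each variable locally.

**Theorem 1.7** (Informal version of Theorem 8.2). *A reduction from qudits of dimension $M$ to $O(1)$-local terms on qubits, whose soundness is witnessed by a bounded-depth decoder, loses a factor $\Omega(\log^2M)$. This holds for gadgets of any size and for any encoding of the witness.*

None of these theorems refutes the quantum PCP conjecture itself.

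### 1.3 Open questions

Theorem 1.6 covers every budget that a fault-tolerant circuit can withstand. For general circuits, linear budgets remain.

**Question 1.8.** For each constant $\eta\in(0,1)$, is the parent Hamiltonian sound with budget $\eta n$ at energy $(\delta/D)^{C(\eta)}$?

Corollary 7.5 shows that postselecting on acceptance costs little energy unless acceptance is extremely unlikely. This suggests a different target.

**Question 1.9.** Does QMA have polylogarithmic-depth verifiers on $n$ qubits with soundness error $\exp(-n/\mathrm{polylog}\,n)$?

**Question 1.10.** Is there an alphabet reduction with constant loss that has no local decoder?

### 1.4 Related works

**Circuit-to-Hamiltonian mappings.** The closest work is [ABN24]. It also proves *combinatorial* soundness, meaning soundness for states that exactly satisfy all but a $1/\mathrm{poly}(D)$ fraction of the terms. This was the evidence offered for the conjecture, and it is also the notion achieved in [BNZ26]. Theorem 1.4 separates the two notions exponentially.

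**Bottlenecks.** A bottleneck in a ground-state distribution gives a low-energy excitation [CB17]. Related expansion arguments appear in [EH17]. Section 7 is a short application of this principle. The classical precursor of our counterexample is the slow mixing of Glauber dynamics on trees [BKMP05]. A tree protects its root bit with exponentially many spins, whereas we need to protect a constant fraction of all bits.

**Decoding random errors.** We use unique-neighbor expansion as in [SS96], and we count dense clusters of faults as in [KP13, FGL18]. Here these tools are applied to the space-time history of a circuit that performs no error correction.

**Entanglement spread.** Section 8 rests on the fact that superpositions of different amounts of entanglement are expensive in communication [HW03, CH19]. This fact was applied to gapped ground states in [AHS22]. Earlier obstacles to quantizing PCP reductions concern parallel repetition [BH13] and degree reduction [AZ19].

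## 2 Technical Overview

### 2.1 The counterexample

**A sign that no term can see.** Expand the ground state in the basis that lists the recorded faults and the output string. Suppose a function $\hat x$ of this data almost never changes when a few registers change. Multiplying each amplitude by $(-1)^{a\cdot\hat x}$ then costs almost no energy.

Our circuit starts by putting $n/2$ qubits in uniform superposition over strings $x$. We arrange that $\hat x$ equals $x$ plus a correction depending only on the recorded faults. The sign then has the effect of replacing the input $|0,0\rangle$ by $|a,0\rangle$. There are $2^{n/2}$ choices of $a$, too many for small fault patterns to explain.

**The construction.** The circuit computes the recurrence
$$u_{t+1}=u_{t-1}+Au_t,\qquad u_0=0,\quad u_1=x,$$
over $\mathbb F_2$, where $A$ is a sparse expanding matrix. Changing a small set of entries of the history changes at least twice as many of these equations. Each fault violates only a few equations.

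We define $\hat x$ by repairing the history in small connected patches so as to minimize the number of violated equations, and then reading off $u_1$. A local change of the record leads to the same repair. A local change of the output affects only the last equations. It can reach $u_1$ only through a dense cluster of faults spanning the whole circuit, which has probability $\delta^{\Omega(D)}$.

### 2.2 General mappings

If a circuit stores a random bit in a code of distance $d$, we can tilt the ground state gradually toward one value of that bit. A $k$-local term sees a relative change of only $O(k/d)$. Fault tolerance guarantees that the bit is unbiased in every noisy run, so the tilted state is not such a run.

### 2.3 Alphabet reduction

We use a particle that hops along a short path, carrying half of a maximally entangled state. Its two extreme positions differ by $\log M$ ebits across the middle. Measuring the amount of entanglement at this coarse resolution costs the encoded Hamiltonian only $O(1/\log^2M)$ energy. It destroys the coherence between the two positions, and a local decoder cannot restore it.

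## 3 Organization

Section 4 fixes notation and Section 5 states the conjecture. Section 6 gives the counterexample. Section 7 treats arbitrary mappings, and Section 8 treats alphabet reduction.

## 4 Preliminaries

**Vectors.** Binary vectors are added modulo 2 and identified with their supports. We write $|v|$ for the Hamming weight, and $v_K$ for $v$ with its entries outside $K$ set to zero. The function $\log$ has base 2.

**Hamiltonians.** Unless stated otherwise, a Hamiltonian is a convex combination of terms $h$ with $0\preceq h\preceq I$.

**Circuits and faults.** A circuit $W=W_D\cdots W_1$ acts on $|0^n\rangle$. Each layer consists of two-qubit gates on disjoint pairs. A *location* is a qubit just before a layer (an *internal* location) or after the last layer.

A *fault pattern* $P$ assigns a Pauli operator, taken up to phase, to each location. Its weight $|P|$ is the number of nonidentity entries. We write $W_P$ for the circuit with these operators inserted. Patterns are multiplied location by location.

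**Expanders.** We use the following standard fact, which we prove in Section 6.4.

**Lemma 4.1.** *Let $\gamma=2^{-20}$. For every $N$ there are permutations $\pi_1,\dots,\pi_8$ of $[N]$ whose matrices $\Pi_j$ sum over $\mathbb F_2$ to a matrix $A$ such that $|Av|\ge4|v|$ whenever $|v|\le\gamma N$.*

## 5 Formulation of Energy Soundness

### 5.1 The parent Hamiltonian

**Definition 5.1** (Tensor-network state). Attach to each internal location a pair of qubits, whose four Bell states are labelled by the Pauli operators. Add $n$ output qubits. A *register* is one such pair or one output qubit. Define the unit vector
$$|\Omega\rangle\;\propto\;\sum_P\delta^{|P|}\,|P\rangle\otimes W_P|0^n\rangle,$$
where $P$ ranges over patterns on the internal locations.

Measuring the record gives independent faults, each occurring with probability at most $p:=3\delta^2$. We need only the following facts about the parent Hamiltonian.

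**Fact 5.2** ([ABN24, Section 2]). *Every term $h$ of the parent Hamiltonian satisfies $0\preceq h\preceq I$ and $h|\Omega\rangle=0$, and acts on at most four registers.*

### 5.2 Noisy computations

The recorded faults may or may not be charged to the adversary's budget. We treat both conventions.

**Definition 5.3** (Noisy states and noisy outputs). Let
$$\mathcal N_s=\mathrm{span}\{|P\rangle\otimes W_{PE}|0^n\rangle: P\text{ any record},\ |E|\le s\},$$
$$\mathcal O_s=\mathrm{span}\{W_E|0^n\rangle:|E|\le s\}.$$

For $\delta=D^{-c}$, the budget $O(\delta^2Dn)$ is sublinear exactly when $c>1/2$. The following is a weak form of the conjecture of [ABN24], since it asks only for constant overlap.

**Conjecture 5.4.** There are constants $c>1/2$ and $C$ such that the following holds with $\delta=D^{-c}$ and $s=C\delta^2Dn$. For every circuit of sufficiently large depth $D$, every state of energy at most $D^{-C}$ has weight at least $1/C$ on $\mathcal N_s$, or has an output with weight at least $1/C$ on $\mathcal O_s$.

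## 6 A Counterexample from Hadamard and CNOT Gates

**Theorem 6.1.** *There is a constant $p_0>0$ such that, for every sufficiently large integer $\ell$, there is a circuit $W$ of depth $D=16\ell+1$ on $n=2^{\Theta(D)}$ qubits with the following property. Let $s=n/(8\log D)$ and $p=3\delta^2\le p_0$. Then there is a unit vector $|\Psi\rangle$ such that:*

1. *$\langle\Psi|h|\Psi\rangle\le p^{\ell/40}$ for every $0\preceq h\preceq I$ that annihilates $|\Omega\rangle$ and acts on at most $\ell/28$ registers.*
2. *$|\Psi\rangle$ is orthogonal to $\mathcal N_s$.*
3. *If $pD\log D\le1/100$, the output of $|\Psi\rangle$ has weight at most $2^{-s/2}$ on $\mathcal O_{s/2}$.*

*In particular, Conjecture 5.4 is false.*

We have not optimized the constants. Throughout this section, let
$$T=2\ell,\qquad N=\lceil T\,10^T/\gamma\rceil,\qquad n=2N,\qquad k=\lfloor\ell/28\rfloor,$$
and let $\pi_j$, $\Pi_j$ and $A$ be as in Lemma 4.1.

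### 6.1 The circuit

**Definition 6.2** (The circuit $W$). Split the qubits into two halves $\mathsf L$ and $\mathsf R$ of size $N$.

- The first layer applies a Hadamard gate to $\mathsf L_i$ and the identity to $\mathsf R_i$, for each $i$.
- Rounds $t=1,\dots,T$ follow, each with eight layers. In odd rounds $\mathsf L$ is the control half and $\mathsf R$ is the target half. In even rounds the roles are reversed.
- Layer $j$ of a round applies a CNOT from control qubit $i$ to target qubit $\pi_j(i)$, for every $i$.

After the first layer, all gates and faults permute the computational basis up to phases. Let $y(P,x)$ be the output string when the fault pattern is $P$ and $\mathsf L$ holds $x$ just after the first layer. The map $x\mapsto y(P,x)$ is injective. There are phases $\omega(P,x)$ such that, for all $a\in\mathbb F_2^N$,
$$W_P|a,0\rangle=\pm\,2^{-N/2}\sum_x\omega(P,x)(-1)^{a\cdot x}|y(P,x)\rangle.\tag{1}$$

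We call a pair $(P,x)$ a *run*, and identify it with the basis vector $|P\rangle|y(P,x)\rangle$. The state $|\Omega\rangle$ is supported on runs. In the distribution it induces, $x$ is uniform and independent of $P$.

**Definition 6.3** (History and defects). Fix a run. For $t\in[T]$, let $u_t$ be the content of the control half at the start of round $t$, before that round's faults. Let $u_0=0$, and let $u_{T+1}$ be the final content of the last target half. Thus $u_1=x$.

Let $c_{t,j}$ be the vector of bit flips on the control half just before layer $j$ of round $t$, and put $c_t=\sum_jc_{t,j}$. Let $b_t$ be the sum of the bit flips on the target half in round $t$. Let $c_0$ be the vector of bit flips on $\mathsf R$ before the first layer. The *defect vector* $f=f(P)=(f_1,\dots,f_T)$ is given by
$$f_t=c_{t-1}+b_t+\sum_{1\le i\le j\le8}\Pi_jc_{t,i}.$$

Following the target half through round $t$ gives
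$$u_{t+1}=u_{t-1}+Au_t+f_t.\tag{2}$$
The two halves of the output are $u_T+c_T$ and $u_{T+1}$. Each location affects at most $9$ entries of $f$. Each entry of $f$ depends on at most $8+8+36=52$ locations.

We view $u=(u_1,\dots,u_T)$ and $f$ as vectors on the set $[T]\times[N]$ of *sites*, with rows indexed by $t$. For such a vector $v$, define
$$(\partial v)_t=v_{t-1}+Av_t+v_{t+1},$$
where rows $0$ and $T+1$ are read as zero. By (2), $\partial u$ equals $f$ with $u_{T+1}$ added to row $T$.

**Lemma 6.4.** *If every row of $v$ has weight at most $\gamma N$, then $|\partial v|\ge2|v|$.*

*Proof.* By Lemma 4.1, $|\partial v|\ge\sum_t(|Av_t|-|v_{t-1}|-|v_{t+1}|)\ge4|v|-2|v|$. ∎

### 6.2 The decoder

For a site $(t,i)$, let $\Gamma(t,i)$ consist of the sites $(t,\pi_j(i))$ for $j\in[8]$, together with $(t\pm1,i)$ when these exist. For a set $K$, let $\Gamma(K)$ be the union over its sites. Then $\partial v_K$ is supported in $\Gamma(K)$.

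Two distinct sites are *adjacent* if their sets $\Gamma$ intersect. This graph has degree at most $100$, and adjacent sites are at most two rows apart. We will use the following consequence of the definition.

> (∗) The connected components $K$ of any set $U$ of sites have pairwise disjoint sets $\Gamma(K)$. If $v$ is supported in $U$, then $\partial v=\partial v_K$ on $\Gamma(K)$.

Number the sites $1,\dots,NT$, and put $\mathrm{cost}(z)=\sum_{j\in z}(1+2^{-j})$. Distinct vectors have distinct costs. Moreover, $\mathrm{cost}(z)\le\mathrm{cost}(z')$ implies $|z|\le|z'|$.

**Definition 6.5** (Decoder). A vector is a *repair* if each connected component of its support has fewer than $\ell$ sites. For each $P$, fix a repair $v(P)$ minimizing $\mathrm{cost}(f(P)+\partial v)$ over all repairs $v$. Define
$$\hat x(P,x)=x+v(P)_1.$$
Call $P$ *good* if $|f(P)\cap\Gamma(K)|<|K|/4$ for every connected set $K$ with $|K|\ge\ell$. A run is good if its pattern is good.

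### 6.3 Main theorem

Two runs are *neighbors* if their basis vectors differ in at most $k$ registers. We show that most runs are good, and that a good run decodes to the same value as its neighbors.

**Lemma 6.6** (Most patterns are good). *If $p\le p_0:=2^{-200000}$ and $\ell$ is sufficiently large, then $\Pr[P\text{ is not good}]\le p^{\ell/40}$.*

*Proof.* A connected set of $m$ sites is determined by a walk around a spanning tree. Hence there are at most $NT\cdot100^{2m}\le NT\,2^{14m}$ such sets.

For each such $K$, the entries of $f$ in $\Gamma(K)$ depend on at most $520m$ locations. If at least $m/4$ of these entries are nonzero, then at least $m/36$ of the locations are faulty. This has probability at most $2^{520m}p^{m/36}$.

For large $\ell$ we have $2NT\le2^{8\ell}$. Therefore
$$\Pr[P\text{ is not good}]\le NT\sum_{m\ge\ell}\big(2^{534}p^{1/36}\big)^m\le\big(2^{542}p^{1/36}\big)^\ell\le p^{\ell/40}.\qquad∎$$

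**Lemma 6.7** (Neighbors have close histories). *Let two neighbors have histories $u,u'$ and defect vectors $f,f'$, and put $w=u+u'$. Then $|f+f'|\le9k$ and $|w|\le5k$. Moreover, $f'=f+\partial w$ outside row $T$.*

*Proof.* The first claim follows from Definition 6.3, and the last from (2).

Put $w_{T+1}=u_{T+1}+u'_{T+1}$. The formula for the output gives $|w_T|,|w_{T+1}|\le k$. By (2),
$$|w_{t-1}|\le|w_{t+1}|+8|w_t|+9k.$$
Downward induction now gives $|w_t|\le9k\cdot10^T\le\gamma N$ for all $t$. Hence Lemma 6.4 applies, and
$$2|w|\le|\partial w|\le|f+f'|+|w_{T+1}|\le10k.\qquad∎$$

**Lemma 6.8** (Stability of the decoder). *If $(P,x)$ and $(P',x')$ are neighbors and $P$ is good, then $\hat x(P,x)=\hat x(P',x')$.*

*Proof.* Keep the notation of Lemma 6.7, and let $v=v(P)$ and $v'=v(P')$.

**Part 1: each piece of a repair meets many defects.** Let $C$ be a component of $v$. Deleting $C$ from $v$ gives another repair. By (∗), the deletion changes $f+\partial v$ only on $\Gamma(C)$, where it replaces $f+\partial v_C$ by $f$.

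The cost cannot decrease, so at least half of the sites of $\partial v_C$ belong to $f$. Since $|C|<\ell\le\gamma N$, Lemma 6.4 gives
$$|C|\le|f\cap\Gamma(C)|.\tag{3}$$
The same holds for components of $v'$, with $f'$ in place of $f$.

**Part 2: the combined support has small components.** Let $U$ be the union of the supports of $v$, $v'$ and $w$. Let $K$ be a component of $U$. Every component of $v$ or $v'$ is either contained in $K$ or disjoint from it. Summing (3) over those contained in $K$, and using (∗), we get
$$|K|\le|f\cap\Gamma(K)|+|f'\cap\Gamma(K)|+5k\le2|f\cap\Gamma(K)|+14k.$$
If $|K|\ge\ell$, then goodness gives $|K|<|K|/2+14k$. This means $|K|<28k\le\ell$, a contradiction. Hence $|K|<\ell$, and every vector supported in $U$ is a repair.

**Part 3: exchanging the repairs.** Put $z=v+v'+w$. Let $K$ be a component of $U$ that meets row $1$. Since $|K|<\ell$, the set $\Gamma(K)$ lies in rows at most $2\ell-2<T$. Thus $f'=f+\partial w$ on $\Gamma(K)$. By (∗),
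$$(f+\partial v)+(f'+\partial v')=\partial z_K\quad\text{on }\Gamma(K).\tag{4}$$

Both $v+z_K$ and $v'+z_K$ are repairs. By (4), replacing $v$ by $v+z_K$ turns $f+\partial v$ into $f'+\partial v'$ on $\Gamma(K)$, and changes nothing elsewhere. Replacing $v'$ by $v'+z_K$ does the reverse.

Neither replacement lowers the cost. So the restrictions of $f+\partial v$ and $f'+\partial v'$ to $\Gamma(K)$ have equal cost, and are therefore equal. Now (4) gives $\partial z_K=0$, and Lemma 6.4 gives $z_K=0$.

This holds for every component that meets row $1$, so $z_1=0$. Since $w_1=x+x'$, we conclude that $x+v_1=x'+v'_1$. ∎

*Proof of Theorem 6.1.* For $a\in\mathbb F_2^N$, let $|\Omega_a\rangle$ be obtained from $|\Omega\rangle$ by multiplying the amplitude of each run by $(-1)^{a\cdot\hat x(P,x)}$.

**Energy.** Let $h$ be as in item 1. Expand over the basis values $\zeta$ of the registers on which $h$ does not act:
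$$|\Omega\rangle=\sum_\zeta|\zeta\rangle|\Omega^\zeta\rangle,\qquad|\Omega_a\rangle=\sum_\zeta|\zeta\rangle|\Omega_a^\zeta\rangle.$$
Then $h|\Omega^\zeta\rangle=0$ for each $\zeta$. Any two runs with the same $\zeta$ are neighbors. If one of the runs with a given $\zeta$ is good, Lemma 6.8 gives $|\Omega_a^\zeta\rangle=\pm|\Omega^\zeta\rangle$, which contributes no energy. The remaining values of $\zeta$ contain only runs that are not good. By Lemma 6.6,
$$\langle\Omega_a|h|\Omega_a\rangle\le\Pr[P\text{ is not good}]\le p^{\ell/40}.$$

**Orthogonality.** Since $W$ is a Clifford circuit, $W^\dagger W_E$ is a Pauli operator up to phase. Let $\sigma(E)\in\mathbb F_2^n$ be its $X$-part. Then $\sigma(PE)=\sigma(P)+\sigma(E)$, and $W_E|z\rangle\propto W|z+\sigma(E)\rangle$ for every string $z$.

For large $D$, the number of patterns of weight at most $s$ is at most
$$\big(3e\,n(D+1)/s\big)^s=\big(24e(D+1)\log D\big)^{n/(8\log D)}\le2^{n/4}.$$
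There are $2^{n/2}$ choices of $a$. Fix one such that $(a,0)\ne\sigma(E)$ whenever $|E|\le s$, and let $|\Psi\rangle=|\Omega_a\rangle$.

The vector $\hat x+x$ depends only on $P$. By (1), the part of $|\Psi\rangle$ with record $P$ is therefore proportional to
$$|P\rangle\otimes W_P|a,0\rangle\;\propto\;|P\rangle\otimes W|(a,0)+\sigma(P)\rangle.$$
The generators of $\mathcal N_s$ with record $P$ are proportional to $|P\rangle\otimes W|\sigma(P)+\sigma(E)\rangle$ with $|E|\le s$. By the choice of $a$, all of them are orthogonal to $|\Psi\rangle$. This proves item 2.

**The output.** The output of $|\Psi\rangle$ is the mixture of the states $W|(a,0)+\sigma(P)\rangle$ over $P$. Such a state is orthogonal to $\mathcal O_{s/2}$ whenever $|P|\le s/2$. Under the hypothesis of item 3, the Chernoff bound gives
$$\Pr[|P|>s/2]\le(2e\,pnD/s)^{s/2}=(16e\,pD\log D)^{s/2}\le2^{-s/2}.$$

**The conjecture.** Let $\delta=D^{-c}$ with $c>1/2$, and fix $C$. For large $D$ we have $p\le p_0$, $pD\log D\le1/100$ and $C\delta^2Dn\le s/2$. By Fact 5.2 and item 1, $|\Psi\rangle$ has energy $e^{-\Omega(D\log D)}$. Items 2 and 3 then contradict Conjecture 5.4. ∎

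**Remark 6.9.** The width can be increased arbitrarily at fixed depth. Take disjoint copies of $W$ and a product of states $|\Omega_a\rangle$. Each term of the parent Hamiltonian lies within one copy, and the counting argument applies to the whole circuit.

**Corollary 6.10.** *Let $\delta\le D^{-0.51}$, and let $\eta=\eta(D)$ tend to zero. There are one-dimensional brickwork circuits of depth $D$ whose parent Hamiltonians have states of energy $D^{-\omega(1)}$ that are orthogonal to $\mathcal N_{\eta n}$, and whose outputs have weight $o(1)$ on $\mathcal O_{\eta n}$.*

*Proof.* Take the circuit $W$ above, of depth $D_0=16\ell+1$. Let $\ell$ tend to infinity so slowly that $nD_0\le D^{0.01}$ and $16\log D_0\le1/\eta$. Implement each layer of $W$ by $O(n)$ brickwork layers of SWAP and identity gates, followed by the gates of that layer. Prepend identity layers to reach depth $D$.

Each internal location of $W$ becomes a path of at most $D$ locations. Multiply the faults along each path to obtain a pattern for $W$. These merged faults are independent, and each occurs with probability at most $p:=3D^{-0.02}$. Changing one register changes at most one merged fault, and merging never increases weight.

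Define the decoder from the merged pattern. The proof of Theorem 6.1 then applies with this $p$ and with $D_0$ in place of $D$. It gives energy $p^{\ell/40}=D^{-\omega(1)}$ and $s=n/(8\log D_0)\ge2\eta n$. The hypothesis of item 3 holds because $pD_0\log D_0\to0$. ∎

## 7 General Mappings

In this section, $H$ is any Hamiltonian on $n$ output qubits and an arbitrary finite-dimensional auxiliary system. Each term acts on at most $k$ output qubits, and may act on the entire auxiliary system. We write $E_0$ for the ground energy.

### 7.1 Fault-tolerant coins

**Definition 7.1.** A circuit *flips a coin with tolerance $s$ and distance $d$* if there are sets $Y_0,Y_1\subseteq\{0,1\}^n$ at Hamming distance at least $d$ such that measuring any unit vector of $\mathcal O_s$ gives an outcome in each $Y_b$ with probability at least $1/3$.

For example, suppose that every run with at most $s$ faults outputs a logical $|+\rangle$ of a CSS code of distance $3d$, up to errors of weight less than $d$ and arbitrary garbage. Let $Y_b$ consist of the strings whose code block is within distance less than $d$ of the support of the logical state $|b\rangle$. By the Knill–Laflamme conditions, each $Y_b$ has probability exactly $1/2$.

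### 7.2 Main theorem

**Theorem 7.2.** *Suppose $W$ flips a coin with tolerance $s$ and distance $d$. Then every $H$ has a state of energy at most $E_0+7k^2/d^2$ whose output is at trace distance at least $1/6$ from every state supported on $\mathcal O_s$.*

The proof uses a standard localization estimate.

**Lemma 7.3** (Cost of postselection). *Suppose the measured output of a ground state $|\Phi\rangle$ lies in a set $Y$ with probability at least $q>0$. For every $d>0$ and $\theta\in(0,1)$, there is a state of energy at most*
$$E_0+\frac{k^2\ln^2(1/(q\theta))}{2d^2}$$
*whose measured output is at distance at least $d$ from $Y$ with probability at most $\theta$.*

*Proof.* Put $\beta=\ln(1/(q\theta))/(2d)$. Let $g$ be the diagonal operator $g(y)=e^{-\beta\,\mathrm{dist}(y,Y)}$, and consider $g|\Phi\rangle$. Its squared norm is at least $q$. After normalization, distance at least $d$ therefore has probability at most $e^{-2\beta d}/q=\theta$.

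Since $H|\Phi\rangle=E_0|\Phi\rangle$,
$$\langle\Phi|g(H-E_0)g|\Phi\rangle=-\tfrac12\langle\Phi|[g,[g,H]]|\Phi\rangle.$$
Fix a term $h$, and fix the values of the output qubits outside its support. On this block, $g$ takes values in an interval $[\mu,e^{\beta k}\mu]$. Subtracting the midpoint of the interval from $g$ shows that the double commutator has norm at most $(e^{\beta k}-1)^2\mu^2$ on the block.

Summing over blocks and averaging over terms, the normalized excess energy is at most $(e^{\beta k}-1)^2/2$. If $\beta k\le1$, this is at most $2\beta^2k^2$, as claimed. Otherwise the claimed bound exceeds $1$ and holds trivially. ∎

*Proof of Theorem 7.2.* Every state supported on $\mathcal O_s$ gives each $Y_b$ probability at least $1/3$. If a ground state gives $Y_0$ probability less than $1/6$, it is already the required state. Otherwise apply Lemma 7.3 with $Y=Y_0$ and $q=\theta=1/6$. The resulting state gives $Y_1$ probability at most $1/6$, and $\tfrac12\ln^2 36<7$. ∎

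**Remark 7.4.** If $d\ge n^{\Omega(1)}$ and $k=\mathrm{polylog}\,n$, soundness fails at excess energy $n^{-\Omega(1)}$, however shallow the circuit is.

A PCP needs only the verifier's verdict to be correct. The lemma also limits this weaker guarantee. Suppose the verdict is repeated on $d$ output qubits, and let $H_{\rm out}$ measure the fraction of them that reject.

**Corollary 7.5.** *Suppose that in some ground state of $H$, with probability at least $q$, at most a fraction $\rho$ of the verdict qubits reject. For every $\varepsilon\in(0,1)$ there is a state with*
$$\langle H\rangle\le E_0+\frac{k^2\ln^2(1/(q\varepsilon))}{2\varepsilon^2d^2},\qquad\langle H_{\rm out}\rangle\le\rho+2\varepsilon.$$

*Proof.* Apply Lemma 7.3 to this event, with distance $\varepsilon d$ and $\theta=\varepsilon$. Except with probability $\varepsilon$, at most a fraction $\rho+\varepsilon$ of the verdict qubits reject. ∎

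Think of $\rho$ as the fraction of errors that noise leaves on an accepting run. Suppose that $k=\mathrm{polylog}\,d$, and that a NO-instance has a witness for which such a run has probability at least $\exp(-d^{0.9})$. Taking $\varepsilon=d^{-0.05}$ gives a state with $\langle H\rangle\le E_0+d^{-\Omega(1)}$ and $\langle H_{\rm out}\rangle\le\rho+d^{-\Omega(1)}$.

## 8 Alphabet Reduction

### 8.1 Locally decodable encodings

It suffices to consider a Hamiltonian $G$ on a path of qudits $0,\dots,L$. For an operator $H$ on qubits, let $\Lambda(H)$ be the sum of the absolute values of its Pauli coefficients. By Cauchy–Schwarz, a $k$-local Hamiltonian has $\Lambda(H)\le2^k$. Our bound depends only on $\Lambda$, so it also covers the nonlocal Hamiltonians of bounded Pauli norm considered in [NN24].

**Definition 8.1.** An *encoding of $G$ with radius $r$ and soundness $\kappa$* consists of the following.

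- An operator $H\succeq0$ on qubits, which are partitioned into blocks $0,\dots,L$ of any size.
- A decoder $\mathsf{Dec}$ that outputs qudit $j$ from block $j$. It is a depth-$r$ circuit of arbitrary channels on neighboring blocks, or a probabilistic mixture of such circuits.

They must satisfy:

1. *Completeness:* every zero-energy state of $G$ equals $\mathsf{Dec}(\rho)$ for some state $\rho$ with $\mathrm{tr}(H\rho)=0$.
2. *Soundness:* $\mathrm{tr}(H\rho)\ge\kappa\,\mathrm{tr}(G\,\mathsf{Dec}(\rho))$ for every state $\rho$.

Classical composition [Din07] achieves the analogous guarantee with constant locality and constant $\kappa$ for every alphabet, decoding each variable from its own block.

### 8.2 Main theorem

**Theorem 8.2.** *For every $r$ and all sufficiently large $M$, there is a frustration-free $2$-local Hamiltonian $G$ on a path of $2r+2$ qudits, each of dimension at most $M(M+1)$, such that every encoding of radius $r$ has*
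$$\kappa=O_r\big(\Lambda(H)/\log^2M\big).$$

*Proof.* **The instance.** Let $L=2r+1$. Each site is either empty, written $|\varnothing\rangle$, or holds a particle with a payload $x\in[M]$. Site $0$ also holds a reference system $\mathbb C^M$.

On each edge, take the projector onto the span of the vectors $|x,\varnothing\rangle-|\varnothing,x\rangle$ and $|x,x'\rangle$, over all $x,x'\in[M]$. Let $G$ be the average of these projectors.

If we list the payloads from left to right, $G$ acts only on the pattern of occupied sites. Its least nonzero eigenvalue $\gamma_L$ is therefore independent of $M$. A zero-energy state has equal amplitudes on patterns related by a hop, and has no adjacent particles. Hence it is a combination of states with no particle and states with one uniformly spread particle.

Let $|\psi\rangle$ be the one-particle zero-energy state whose payload is maximally entangled with the reference. Define two unit vectors on sites $0$ and $L$, where the first factor is the reference:
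$$|\alpha\rangle=M^{-1/2}\sum_x|x\rangle|x\rangle_0|\varnothing\rangle_L,\qquad|\beta\rangle=M^{-1/2}\sum_x|x\rangle|\varnothing\rangle_0|x\rangle_L.$$
Let $Q$ project onto the span of $|\alpha\rangle-|\beta\rangle$ and the states in which both ends are occupied. It annihilates $\ker G$, so $G\succeq\gamma_LQ$.

For a state $\tau$, let $\nu(\tau)$ be the probability that site $0$ is found in the state $M^{-1/2}\sum_x|x\rangle|x\rangle_0$. Let $\tau_{0L}$ be the marginal on the two ends. Then $\nu(\tau)$ is at most $\langle\alpha|\tau_{0L}|\alpha\rangle$ plus the probability that both ends are occupied. Therefore
$$\mathrm{tr}(G\tau)\ge\gamma_L\big(\tfrac12\nu(\tau)-|\langle\alpha|\tau_{0L}|\beta\rangle|\big).\tag{5}$$

**A low-energy state.** Let $\mathsf A$ consist of blocks $0,\dots,r$, and let $\mathsf B$ consist of the rest. Take a zero-energy state of $H$ that decodes to $|\psi\rangle$, and purify it on the $\mathsf A$ side. Write its Schmidt decomposition as $|\Phi\rangle=\sum_i\sqrt{\lambda_i}|ii\rangle$, with $\lambda_i>0$.

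Put $\Delta=\frac12\ln M$. Let $g(t)=\sqrt{2/\Delta}\,\sin(\pi t/\Delta)$ on $[0,\Delta]$, and let $g=0$ elsewhere. Define
$$|\Phi_t\rangle=\sum_ig(\ln\lambda_i-t)\sqrt{\lambda_i}\,|ii\rangle,\qquad\rho=\int|\Phi_t\rangle\langle\Phi_t|\,dt.$$
Then
$$\rho=\sum_{i,j}K(u_{ij})\sqrt{\lambda_i\lambda_j}\,|ii\rangle\langle jj|,$$
where $u_{ij}=\ln(\lambda_i/\lambda_j)$ and $K(u)=\int g(t)g(t+u)\,dt$. Since $K(0)=1$, the operator $\rho$ is a state with the same marginals on $\mathsf A$ and on $\mathsf B$ as $|\Phi\rangle$.

We have
$$0\le1-K(u)=\tfrac12\|g-g(\cdot+u)\|_2^2\le\frac{\pi^2u^2}{2\Delta^2}.$$
Also $u_{ij}^2\sqrt{\lambda_i\lambda_j}\le4(\lambda_i+\lambda_j)$, because $2\cosh(u/2)\ge u^2/4$. For a product of unitaries $U\otimes V$ across the cut, it follows that
$$\big|\mathrm{tr}\big((U\otimes V)(\rho-|\Phi\rangle\langle\Phi|)\big)\big|\le\frac{2\pi^2}{\Delta^2}\sum_{i,j}(\lambda_i+\lambda_j)|U_{ij}||V_{ij}|\le\frac{4\pi^2}{\Delta^2}.$$
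The last step is Cauchy–Schwarz on rows and on columns. Every Pauli operator is such a product, so
$$\mathrm{tr}(H\rho)\le4\pi^2\Lambda(H)/\Delta^2.\tag{6}$$

**Decoding it.** Let $\tau=\mathsf{Dec}(\rho)$. For each circuit in the mixture, the backward light cones of sites $0$ and $L$ lie in $\mathsf A$ and $\mathsf B$ respectively. The two ends are thus produced by an isometry on $\mathsf A$ and an isometry on $\mathsf B$, followed by discarding garbage. Since the marginal on $\mathsf A$ is unchanged, $\nu(\tau)=1/(L+1)$.

Fix one circuit, and apply its two isometries to $|\Phi_t\rangle$. Let $X_t$ and $Y_t$ be the garbage vectors obtained by taking the inner product with $|\alpha\rangle$ and with $|\beta\rangle$. View bipartite vectors as matrices.

The vector $|\alpha\rangle$ is a product across the cut, so $\|X_t\|_\infty\le\|\Phi_t\|_\infty$. The other vector has the form
$$Y_t=M^{-1/2}\sum_x(A_x\otimes B_x)|\Phi_t\rangle,\qquad\sum_xA_x^\dagger A_x\preceq I,\quad\sum_xB_x^\dagger B_x\preceq I.$$
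Applying Cauchy–Schwarz to each Schmidt term gives $\|Y_t\|_1\le M^{-1/2}\|\Phi_t\|_1$.

Let $m_t$ be the sum of those $\lambda_i$ with $\ln\lambda_i\in[t,t+\Delta]$, so that $\int m_t\,dt=\Delta$. These $\lambda_i$ differ by a factor at most $e^\Delta$. Hence
$$\|\Phi_t\|_\infty\|\Phi_t\|_1\le(2/\Delta)\,e^{\Delta/2}\,m_t.$$
By Hölder's inequality, the off-diagonal entry produced by this circuit has modulus at most
$$\int\|X_t\|_\infty\|Y_t\|_1\,dt\le2e^{\Delta/2}M^{-1/2}=2M^{-1/4}.$$
Averaging over the mixture gives $|\langle\alpha|\tau_{0L}|\beta\rangle|\le2M^{-1/4}$.

For large $M$, inequality (5) now yields $\mathrm{tr}(G\tau)\ge\gamma_L/(4(L+1))$. Combining this with (6) and soundness,
$$\kappa\le\frac{64\pi^2(L+1)}{\gamma_L}\cdot\frac{\Lambda(H)}{\ln^2M}.\qquad∎$$

## Appendix: Technical claims (Section 6.4)

*Proof of Lemma 4.1.* Choose the eight permutations independently and uniformly. Fix a set $S\subseteq[N]$ of size $1\le m\le\gamma N$. Reveal the $8m$ values $\pi_j(i)$, for $i\in S$, one at a time. Each repeats an earlier value with conditional probability at most $8m/(N-m)\le16m/N$.

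The probability that some set of size $m$ has at least $2m$ repeats is therefore at most
$$(eN/m)^m\,2^{8m}\,(16m/N)^{2m}=(2^{16}e\,m/N)^m\le4^{-m}.$$
These bounds sum to less than $1$. So for some choice of permutations, every such set has fewer than $2m$ repeats.

At least $8m-2\cdot2m=4m$ values then occur exactly once. Each of them lies in the support of $A\mathbf 1_S$. ∎
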